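\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Sob}{\mathsf{S}}
\newcommand{\dia}{\diamond}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}{Algorithm}

\title{Sampling Multivariate Diffusion Bridges\\ with Work Polynomial in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
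\maketitle

\begin{abstract}
We give a sampler for the bridges of smooth elliptic diffusions in $\R^d$, with state-dependent covariance and nongradient drift, whose total work is polynomial in $d$. The endpoint is observed without noise, and the horizon $T$ may be as long as an inverse power of $\log d$. The error is any prescribed inverse polynomial in total variation, averaged over the law of the endpoint. The sampler uses only coefficient values and needs no convexity, sparsity or warm start. It also yields a polynomial-time evaluation of the log-likelihood of an observed transition. Two lower bounds show that this guarantee has the right form. An exact bridge sampler needs $\exp\{\Omega(dT^3)\}$ queries, even when it is given Brownian motion and a typical endpoint. At a horizon of order $\log d$, even approximate sampling on average needs $\exp\{\Omega(d)\}$ queries. The main tool is a dimension-free inequality for Gaussian measures conditioned on a nearly linear map.
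\end{abstract}

\noindent\textbf{MSC2020 subject classifications.} Primary 65C05; secondary 60H07, 60J60, 65C30, 68Q25.

\tableofcontents

\section{Introduction}

A diffusion bridge is a diffusion conditioned on its terminal value. Bridges supply the missing data in likelihood inference for discretely observed diffusions \cite{BPRF}. Beskos and Roberts \cite{BR} introduced exact simulation for scalar diffusions, and Blanchet and Zhang \cite{BZ} reached general multivariate coefficients at infinite expected cost. Blanchet, Jin and Liu \cite{BJL} recently obtained exact samplers with finite expected work, for both the diffusion and its bridges, from coefficient values alone.

These guarantees concern a fixed dimension. The constants in \cite{BJL} grow at least exponentially with $d$, and the exponent of the horizon in their bridge bound grows linearly with $d$. Monte Carlo methods, however, are most needed when $d$ is large. The Euler scheme approximates an unconditioned diffusion in polynomial work, but it offers no way to impose an endpoint. This leads to the question: \emph{can the bridges of a general multivariate diffusion be sampled with work polynomial in the dimension?}

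Our first contribution is a positive answer for the endpoints that the diffusion actually produces. Under dimension-free smoothness bounds, and for horizons up to an inverse power of $\log d$, Theorem~\ref{thm:bridge} samples the bridge to any inverse polynomial accuracy in polynomial work. The error is averaged over the law of $X_T$, which is the relevant criterion when the data come from the model. Every coordinate may interact with every other, through both the drift and the covariance. Theorem~\ref{thm:density} evaluates the log transition density under the same conditions.

Our second contribution shows that exactness has an exponential price. Any sampler that is accurate at a prescribed endpoint for all coefficients, and so any exact sampler in the sense of \cite{BJL}, needs $\exp\{\Omega(dT^3)\}$ queries (Theorem~\ref{thm:exact}). At $T=(\log d)^{-15}$, exact sampling therefore costs $\exp\{d^{1-o(1)}\}$, while our sampler is polynomial. Averaging stops helping at a horizon of order $\log d$ (Theorem~\ref{thm:long}). Thus the largest horizon up to which typical bridges can be sampled in polynomial work is of order one, up to powers of $\log d$.

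The construction regards $X_T$ as a nearly linear function of the driving noise. The conditional law of that noise need not mix quickly: the proof of Theorem~\ref{thm:exact} exhibits conditional laws whose mass sits in a region that no efficient algorithm can find. We show instead that, on average over the endpoint, a local Markov chain decorrelates every quadratic function of the noise. This is enough to follow a slowly sharpening observation of $X_T$.

Practical bridge methods include guided proposals \cite{DH,SMZ} and learned scores \cite{HDDT}. We know of no polynomial bound in the dimension for these or other methods in the regime considered here. Dimension dependence for unconditioned diffusions with additive noise is studied in \cite{CCRZ}. Polynomial-time posterior sampling on average over the data is known for specific random models \cite{MW} and for linear measurements of priors that are log-concave, globally or near a warm start \cite{XGP}. It is intractable in general \cite{GJPPX}.

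Several ingredients come from earlier work. The ladder of noisy observations is that of Xun, Gupta and Price \cite{XGP}. Huang, Mohanty, Rajaraman and Wu \cite{HMRW} showed that annealing needs only a weak form of mixing. The local chain is the proximal sampler of \cite{LST}. Appell polynomials are a central tool in recent work on Poincar\'e constants \cite{BK,LZ}. Lemma~\ref{lem:tv} adapts the smoothing argument of \cite{FP,DR}, and Theorem~\ref{thm:long} adapts the inversion argument of \cite{GJPPX}. The main new ingredient is Proposition~\ref{prop:fiber}, which holds uniformly in the dimension and remains effective at polynomially small observation noise.

Section~\ref{sec:setup} describes the coefficients, the target and the work model. Section~\ref{sec:cond} treats conditioning on a nearly linear map, and Section~\ref{sec:bridge} applies it to bridges. Section~\ref{sec:lower} states the lower bounds, and Section~\ref{sec:concl} discusses what remains open. The appendices contain the proofs.

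\section{Sampling problem and computational model}\label{sec:setup}

\subsection{The diffusion and its coefficients}

Let $d\ge2$ and, after a translation, let
\[
\dd X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,\qquad X_0=0,
\]
where $W$ is a standard Brownian motion in $\R^d$. We write $|A|$ for the Euclidean norm of the entries of a tensor $A$. If $A$ has at least two indices, each splitting of them into two nonempty groups turns $A$ into a matrix. We denote by $\|A\|_\dia$ the largest operator norm of these matrices. For random tensors, $\|A\|_p$ and $\|A\|_{\dia,p}$ are the $L^p$ norms of $|A|$ and $\|A\|_\dia$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\begin{assumption}\label{ass}
A number $\Gamma\ge1$ is known such that, for all $s,t\in[0,T]$, $z\in\R^d$ and $l\ge1$,
\begin{gather*}
I\preceq\sigma\sigma^\top(t,z)\preceq\Gamma^2I,\qquad |b(t,0)|\le\Gamma\sqrt d,\qquad
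\|\nabla_z^lb(t,z)\|_\dia,\ \|\nabla_z^l\sigma(t,z)\|_\dia\le\Gamma^l(l!)^2,\\
|b(t,z)-b(s,z)|+|\sigma(t,z)-\sigma(s,z)|\le\Gamma(\sqrt d+|z|)|t-s|.
\end{gather*}
\end{assumption}

The assumption holds with $\Gamma$ independent of $d$ for dense systems such as
\[
b(z)=A_0z+A_1\tanh(A_2z),\qquad \sigma(z)=A_3+A_4\operatorname{diag}\{\tanh(A_5z)\}A_6,
\]
whenever the matrices $A_i$ have bounded operator norms and $\sigma\sigma^\top\succeq I$. Indeed, each higher derivative is a diagonal tensor multiplied by one of these matrices in every index. Under Assumption~\ref{ass} the diffusion has a positive continuous transition density $p(s,u;t,v)$ \cite{MPZ}.

\subsection{The bridge target and its error}

Fix $0=t_0<t_1<\cdots<t_m<t_{m+1}=T$, and let $\Delta$ be the smallest gap. The \emph{bridge target} $\Pi^y$ is the law with density
\[
\frac{\prod_{i=1}^{m+1}p(t_{i-1},z_{i-1};t_i,z_i)}{p(0,0;T,y)},\qquad z_0=0,\quad z_{m+1}=y.
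\]
If an algorithm $A$ returns a vector with law $A^y$ on input $y$, its \emph{average error} is
\[
\Err(A)=\int\TV(A^y,\Pi^y)\,p(0,0;T,y)\dd y.
\]
Equivalently, $\Err(A)$ is the total variation distance between the laws of $(A(X_T),X_T)$ and $\mathbf X=(X_{t_1},\ldots,X_{t_m},X_T)$.

\subsection{Information and work}

We use the query-only model of \cite{BJL}. An algorithm knows $d,\Gamma,T$ and the grid, and sees $b$ and $\sigma$ only through values of their scalar components. Each such value, each arithmetic operation or elementary function, and each scalar Gaussian or uniform draw has unit cost. Unlike in \cite{BJL}, no constant is allowed to depend on $d$.

\section{Conditioning on a nearly linear map}\label{sec:cond}

Let $Z\sim\calN(0,I_N)$ and $V\sim\calN(0,I_d)$ be independent. For a map $F:\R^N\to\R^d$ and a noise level $\nu>0$, put
\[
Y=F(Z)+\nu V.
\]
This section samples $Z$ given $Y$. Since the work will be polynomial in $1/\nu$, the noise can later be made invisible in total variation.

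\begin{definition}\label{def:nl}
Let $k\ge40\log(N+d)$ be an integer and $\varepsilon=c_0k^{-4}$, where $c_0$ is a small absolute constant fixed in Appendix~\ref{app:cond}. A smooth map $F$, all of whose derivatives grow at most polynomially, is \emph{$k$-nearly linear with bound $M$} if
\[
\Cov F(Z)\succeq I,\qquad \|\nabla F(Z)\|_{\dia,k^2}\le M,\qquad
\|\nabla^lF(Z)\|_{\dia,k^2}\le\varepsilon^{l-1}\quad(2\le l\le k+2).
\]
\end{definition}

For $k$ of order $\log(N+d)$, the nonlinear part of $F$ may still have Euclidean size $\sqrt d$ divided by a power of $\log(N+d)$. It cannot be treated as a small perturbation in total variation.

\subsection{An inequality along the fibers}

\begin{proposition}[Fiber inequality]\label{prop:fiber}
Let $F$ be $k$-nearly linear with bound $M$, and let $f(Z,V)$ be a polynomial of degree at most two. If $\Phi(z,y)$ is smooth in $z$, square integrable, and satisfies $\E[\Phi(Z,Y)\mid Y]=0$, then
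\[
|\E[f\,\Phi]|\le C\|f\|_2\left\{\|\nabla_z\Phi\|_2+(1+M/\nu)2^{-k}\|\Phi\|_2\right\}.
\]
\end{proposition}

The inequality contains no derivative in $y$. When $F$ is linear, every polynomial is a function of $Y$ plus the divergence of a vector field tangent to the sets $\{Y=y\}$, and the inequality follows by integration by parts. For nonlinear $F$, the same decomposition leaves a residual. We choose a weighted norm in which the residual is half as large as the original polynomial, and repeat the decomposition $k$ times. The function of $Y$ is built from the Appell polynomials of the true law of $Y$. Their centering removes the traces that would otherwise grow with the dimension.

\subsection{The annealed sampler}

The sampler adds noise to the observation until it carries almost no information, and then removes the noise in small steps. It never evaluates a derivative of $F$.

\begin{algorithm}[Conditional sampler]\label{alg:cond}
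\emph{Input:} values of $F$, an integer $H$, a noise level $\nu$ and an observation $y$. \emph{Output:} a point of $\R^N$.
\begin{enumerate}
\item Put $a=H^{-4}$, $s=H^{-15}$ and $n=H^{74}$. Let $J$ be the least integer with $\nu(1+a^2)^{J/2}\ge H^4$, and put $\nu_j=\nu(1+a^2)^{(J-j)/2}$.
\item Set $Y_J=y$ and $Y_{j-1}=Y_j+a\nu_j\xi_j$ for $j=J,\ldots,1$, with independent $\xi_j\sim\calN(0,I_d)$. Write $L_j(z)=\exp\{-|Y_j-F(z)|^2/(2\nu_j^2)\}$.
\item Draw $z\sim\calN(0,I_N)$.
\item For $j=1,\ldots,J$, perform the following update $n$ times. Draw $S\sim\calN(z,s^2I)$. Propose
\[
z'\sim\mu_S:=\calN\Big(\frac S{1+s^2},\frac{s^2}{1+s^2}I\Big)
\]
and accept it with probability $\min\{1,L_j(z')/(eL_j(z))\}$. Keep $S$ and repeat the proposal until one is accepted or $H$ have failed. Replace $z$ by the accepted proposal, if there is one.
\item Return $z$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Conditional sampling]\label{thm:cond}
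There is an absolute constant $H_0$ with the following property. Suppose that $H\ge\max\{H_0,N+d,M,\nu,1/\nu\}$, and that $F$ is $k$-nearly linear with bound $M$ for some $k\ge40\log H$. Then Algorithm~\ref{alg:cond} uses at most $H^{90}$ operations and evaluations of $F$, and its output $\widehat Z$ on input $Y$ satisfies
\[
\TV\{(\widehat Z,Y),(Z,Y)\}\le1/H.
\]
\end{theorem}

The proofs of both results are in Appendix~\ref{app:cond}.

\section{Bridge sampling in polynomial work}\label{sec:bridge}

\subsection{The endpoint as a nearly linear map}

Divide each requested gap into the smallest number of equal steps of length at most $h$. Call the resulting times $u_j$ and put $h_j=u_{j+1}-u_j$. The Euler scheme is
\[
\bar X_{j+1}=\bar X_j+h_jb(u_j,\bar X_j)+\sqrt{h_j}\,\sigma(u_j,\bar X_j)Z_j,\qquad\bar X_0=0.
\]
It is a function of the standard Gaussian vector $Z=(Z_0,Z_1,\ldots)\in\R^N$. Let $\bar{\mathbf X}(Z)$ collect its values at $t_1,\ldots,t_m,T$, and let $F(Z)$ be $2/\sqrt T$ times its value at $T$.

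\begin{lemma}[Near linearity]\label{lem:euler}
If $k\ge40\log(N+d)$ is an integer and $T\le c\Gamma^{-6}k^{-14}$, then $F$ is $k$-nearly linear with bound $12\Gamma$.
\end{lemma}

\begin{lemma}[Discretization]\label{lem:tv}
If $\Gamma^2T\le1$ and $\Xi$ is an independent standard Gaussian vector, then for $r,h\in(0,1]$,
\[
\TV(\mathbf X,\bar{\mathbf X}+r\Xi)\le(\Gamma d/\Delta)^C(\sqrt r+\sqrt h/r).
\]
\end{lemma}

By Lemma~\ref{lem:tv}, the exact endpoint may be treated as a slightly noisy observation of the Euler endpoint.

\subsection{The bridge sampler and its work}

For an accuracy $\zeta\in(0,1/2]$, put $H=\Gamma d/(\zeta\Delta)$. The absolute constants $C_1,C_2,C_3$ below are chosen in Appendix~\ref{app:bridge}.

\begin{algorithm}[Bridge sampler]\label{alg:bridge}
\emph{Input:} the grid, $\zeta$ and an endpoint $y$. \emph{Output:} states at $t_1,\ldots,t_m$.
\begin{enumerate}
\item Put $r=H^{-C_1}$, $h=H^{-C_2}$ and $H'=\lceil H^{C_3}\rceil$.
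\item Run Algorithm~\ref{alg:cond} for the Euler map $F$, with parameter $H'$, noise level $\nu=2r/\sqrt T$ and observation $2y/\sqrt T$. Call the result $\widehat Z$.
\item Return the first $m$ states of $\bar{\mathbf X}(\widehat Z)+r\Xi$, with a fresh standard Gaussian $\Xi$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Bridge sampling]\label{thm:bridge}
There are absolute constants $c,C>0$ such that the following holds under Assumption~\ref{ass}. If
\begin{equation}\label{eq:horizon}
T\le\frac{c}{\Gamma^6(\log H)^{14}},\qquad H=\frac{\Gamma d}{\zeta\Delta},
\end{equation}
then Algorithm~\ref{alg:bridge} is query-only, has work at most $H^C$ on every execution, and has average error at most $\zeta$.
\end{theorem}

For fixed $\Gamma$ and large $d$, condition \eqref{eq:horizon} allows $T=(\log d)^{-15}$ with $\zeta$ and $\Delta$ any inverse powers of $d$. The proof uses the spatial derivative bounds only up to order $C\log H$.

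\subsection{Transition densities}

\begin{theorem}[Likelihood evaluation]\label{thm:density}
Suppose that Assumption~\ref{ass} and \eqref{eq:horizon} hold with $\Delta=T$. There is a query-only algorithm with work at most $H^C$ whose output $\widehat p(y)$ satisfies
\[
\Pp\big\{|\log\widehat p(X_T)-\log p(0,0;T,X_T)|>\zeta\big\}\le\zeta.
\]
\end{theorem}

The results of this section are proved in Appendix~\ref{app:bridge}.

\section{Lower bounds}\label{sec:lower}

We now show that neither the averaging nor the restriction on the horizon can be dropped. Both bounds already hold with $\sigma=I$ and one requested time. Throughout, $\Gamma$ is at least a sufficiently large absolute constant. The proofs are in Appendix~\ref{app:lower}.

\begin{theorem}[The price of exactness]\label{thm:exact}
Let $T\le1$, $t_1=T/2$ and $C/T\le|y|\le2\sqrt d$. Suppose that $\TV(A^y,\Pi^y)\le1/10$ for all coefficients satisfying Assumption~\ref{ass}. Then, on the instance $b=0$, $\sigma=I$ with endpoint $y$, the algorithm $A$ makes at least $\exp\{c|y|^2T^2\}$ queries in expectation.
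\end{theorem}

A Brownian endpoint satisfies $dT/2\le|y|^2\le4d$ with probability at least $1-e^{-cd}$ for large $d$. Once $dT^3$ exceeds a constant, an exact sampler therefore needs $\exp\{cdT^3\}$ queries at almost all of these endpoints. It must rule out a hidden drift that would change the bridge to this particular $y$.

\begin{theorem}[Long horizons]\label{thm:long}
Let $d$ be even and large, $T=18\log d+4$ and $t_1=6\log d+1$. Suppose that $\Err(A)\le1/10$ for all coefficients satisfying Assumption~\ref{ass}. Then, for some such coefficients, $A$ makes at least $c2^{d/2}$ queries in expectation on the input $X_T$.
\end{theorem}

\section{Conclusions and discussion}\label{sec:concl}

In high dimension, exact bridge sampling is exponentially expensive unless the horizon is polynomially small. Allowing a small error on average over the endpoint removes this cost up to a horizon that depends only logarithmically on the dimension, and it also makes the likelihood computable.

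Three questions remain. We do not know whether the logarithms in \eqref{eq:horizon} can be removed. We do not know whether one bounded derivative suffices, as it does in fixed dimension \cite{BJL}. Finally, our polynomial has a very large degree, which we have not tried to reduce, so the present parameter choices are not practical.

\appendix

\section{Tensor and Gaussian estimates}\label{app:tools}

Let $\|\cdot\|_{S_p}$ be the Schatten norm and $\tn A_p=(\E\|A\|_{S_p}^p)^{1/p}$. We use three published inequalities, in which $Z,Z',\xi$ are independent standard Gaussian vectors and $p\ge2$.
\begin{enumerate}
\item[(F1)] For smooth $f$ with values in a finite-dimensional normed space, the $L^p$ norm of $f(Z)-\E f(Z)$ is at most $\pi/2$ times that of $\sum_iZ_i'\partial_if(Z)$ \cite[Theorem 2.2]{Pis}. For Euclidean values this gives $\|f-\E f\|_p\le\frac\pi2\sqrt{p-1}\,\|\nabla f\|_p$.
\item[(F2)] For deterministic matrices $B_i$ \cite{LP}, \cite[Section 9.8]{Pis2},
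\[
\textstyle\tn{\sum_i\xi_iB_i}_p\le C\sqrt p\,\max\big\{\|(\sum_iB_iB_i^\top)^{1/2}\|_{S_p},\|(\sum_iB_i^\top B_i)^{1/2}\|_{S_p}\big\}.
\]
\item[(F3)] For matrix martingale differences, $\tn{\sum_jD_j}_p^2\le(p-1)\sum_j\tn{D_j}_p^2$ \cite{RX}.
\end{enumerate}

\begin{lemma}[Contraction]\label{lem:contract}
If two tensors $A,B$, each with at least two indices, are contracted along one index, the result has $\dia$-norm at most $\|A\|_\dia\|B\|_\dia$.
\end{lemma}
\begin{proof}
Fix a splitting of the free indices into rows and columns. After a transposition if necessary, $A$ has a row index and $B$ has a column index. Count the contracted index as a column of $A$ and a row of $B$. The resulting matrix has the form $(A\otimes I)(I\otimes B)$, and both factors use splittings into nonempty groups.
\end{proof}

\begin{lemma}[Gaussian sums]\label{lem:mart}
Let $k\ge40\log(N+d)$ and $p\ge k^2$. Let $B_j$ be tensors with between $3$ and $k+4$ indices, each of range at most $N+d$, that depend only on $Z_0,\ldots,Z_{j-1}$. If $B_j\cdot Z_j$ denotes contraction along one fixed index, then
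\[
\Big\|\sum_j\sqrt{h_j}\,B_j\cdot Z_j\Big\|_{\dia,p}\le Cp\Big(\sum_jh_j\Big)^{1/2}\max_j\|B_j\|_{\dia,p}.
\]
\end{lemma}
\begin{proof}
Fix a splitting, and apply (F3) and then (F2) conditionally to each term. The two matrices in (F2) correspond to adding the contracted index to the columns or to the rows, so their operator norms are at most $\|B_j\|_\dia$. Schatten and operator norms differ by a factor at most $(N+d)^{(k+4)/p}\le e$. The maximum over at most $2^{k+4}$ splittings costs a factor at most $2^{(k+4)/p}\le2$.
\end{proof}

\section{Details of the conditional sampler}\label{app:cond}

We deduce Theorem~\ref{thm:cond} from Proposition~\ref{prop:fiber}, and then prove the proposition.

\subsection{Proof of the conditional sampling guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Since $J\le CH^8\log H$, the work bound is immediate. For input $Y$, we have $Y_j=F(Z)+\nu_jV_j$ with $V_j$ standard Gaussian and independent of $Z$. Also $\xi_j$ is independent of $(Z,V_j)$. Let $\pi_j$ be the law of $Z$ given $Y_j$.

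\emph{Step 1: the ideal chain.} Fix $j$ and write $V=V_j$, $L=L_j$. Let $K$ be the kernel that draws $S\sim\calN(z,s^2I)$ and then draws the next state from the law proportional to $L\,\mu_S$. On functions of $(Z,Y_j)$,
\[
K\Phi=\E[\widetilde\Phi\mid Z,Y_j],\qquad\widetilde\Phi=\E[\Phi\mid S,Y_j].
\]
Thus $K$ is a positive semidefinite contraction that preserves conditional means given $Y_j$. The function $K\Phi$ is a Gaussian convolution of $\widetilde\Phi$, so it is smooth in $z$, with
\[
\nabla_zK\Phi(z,y)=s^{-1}\E[\widetilde\Phi(z+s\xi,y)\xi],\qquad\xi\sim\calN(0,I_N).
\]
Bessel's inequality gives
\[
s^2\|\nabla_zK\Phi\|_2^2\le\|\widetilde\Phi\|_2^2-\|K\Phi\|_2^2\le\|\Phi\|_2^2-\|K\Phi\|_2^2.
\]
Let $f$ be a polynomial of degree at most two in $V$, and $\bar f=f-\E[f\mid Y_j]$. Since $x^{2n-1}(1-x)\le1/(2n)$ on $[0,1]$, the spectral theorem yields $\|\nabla_zK^{2n}\bar f\|_2\le\|f\|_2/(s\sqrt n)$. Proposition~\ref{prop:fiber} with $\Phi=K^{2n}\bar f$ now gives
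\begin{equation}\label{eq:decor}
\|K^n\bar f\|_2^2=\E[fK^{2n}\bar f]\le C\|f\|_2^2\Big\{\frac1{s\sqrt n}+(1+H^2)2^{-k}\Big\}\le CH^{-22}\|f\|_2^2.
\end{equation}

\emph{Step 2: one change of level.} As $Y_{j-1}-F(Z)=\nu_j(V+a\xi_j)$, we have $\pi_{j-1}=(w/\bar w)\pi_j$, where
\begin{equation}\label{eq:w}
w=e^D,\qquad D=\frac{a^2|V|^2-2a\,\xi_j\cdot V}{2(1+a^2)},\qquad\bar w=\E[w\mid Y_j,\xi_j].
\end{equation}
Because $a^2d\le H^{-7}$, we have $\|D\|_{12}\le Ca\sqrt d$ and $\E e^{8|D|}\le C$. Put $f=D+(a\,\xi_j\cdot V)^2/2$, which is quadratic in $V$ for fixed $\xi_j$. Taylor's formula gives
\[
\|w-1-f\|_2\le Ca^3d^{3/2},\qquad\|f\|_2\le C,\qquad\Pp(\bar w<1/2)\le16\|w-1\|_4^4\le Ca^4d^2.
\]
By reversibility, $\pi_{j-1}K^n$ has density $K^nw/\bar w$ with respect to $\pi_j$. Applying \eqref{eq:decor} for each fixed $\xi_j$, we obtain
\begin{equation}\label{eq:level}
\E\TV(\pi_{j-1}K^n,\pi_j)\le\|K^n(w-\bar w)\|_2+\Pp(\bar w<1/2)\le CH^{-21/2}.
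\end{equation}

\emph{Step 3: the implemented chain.} Let $\widetilde K$ be the update in the algorithm. Start it from the true $Z$, and let $Z'$ be either a proposal from $\mu_S$ or the next state of the ideal chain. In both cases $(Z',S)$ has the law of $(Z,S)$. Applying (F1) conditionally on $S$ shows that $x=|F(Z')-F(Z)|/\nu_j$ satisfies $\|x\|_{16}\le Cs\sqrt dM/\nu$. Moreover $|\log L(Z')-\log L(Z)|\le x|V|+x^2/2$, which is at most one when $x(1+|V|)\le1$. Hence
\begin{equation}\label{eq:bad}
\Pp\{|\log L(Z')-\log L(Z)|>1\}\le\E\{x(1+|V|)\}^8\le C(sH^3)^8=CH^{-96}.
\end{equation}
Without the cap on proposals, the accepted state has law proportional to $\min\{L,eL(z)\}\mu_S$. This law dominates the ideal one on $\{L\le eL(z)\}$, so the expected distance between them is bounded by \eqref{eq:bad}. Also by \eqref{eq:bad}, outside an event of probability $CH^{-96}$ we have $\mu_S\{L\ge L(Z)/e\}\ge1/2$. Each proposal is then accepted with probability at least $e^{-2}/2$, and all $H$ fail with probability at most $H^{-96}$.

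Thus $\E\TV(\widetilde K(Z,\cdot),K(Z,\cdot))\le CH^{-96}$. Put $\Lambda(z)=\TV(\widetilde K^n(z,\cdot),K^n(z,\cdot))\le1$. Telescoping and the invariance of $\pi_j$ under $K$ give $\E\Lambda(Z)\le CnH^{-96}=CH^{-22}$. Therefore
\begin{equation}\label{eq:impl}
\E\TV(\pi_{j-1}\widetilde K^n,\pi_{j-1}K^n)\le2\|w\|_2\|\Lambda\|_2+\Pp(\bar w<1/2)\le CH^{-11}.
\end{equation}

\emph{Step 4: summation.} Let $Z''$ be an independent copy of $Z$. The initial error satisfies
\begin{equation}\label{eq:init}
\E\TV(\calN(0,I_N),\pi_0)\le\E|F(Z)-F(Z'')|/\nu_0\le C\sqrt dM/\nu_0\le CH^{-5/2}.
\end{equation}
Condition on $Y_0,\ldots,Y_J$. Markov kernels contract total variation, so the errors \eqref{eq:level} and \eqref{eq:impl} add over the $J$ levels. The total is at most $CH^{-5/2}\log H\le1/H$.
\end{proof}

\subsection{Proof of the fiber inequality}

Write $U=(Z,V)$, $\nabla=\nabla_U$, $q=k^2$ and $\delta g=U\cdot g-\operatorname{div}g$. A vector field $g=(g_Z,g_V)$ is \emph{tangent} if $(\nabla Y)g=0$. Call a function \emph{regular} if it is smooth and all its derivatives grow at most polynomially. For a polynomial $f$ of degree less than $k$, define
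\[
\Sob(f)=\sum_{l\ge0}4^l|\E\nabla^lf|.
\]
The proposition follows from one decomposition step.

\begin{lemma}[One step]\label{lem:step}
Every polynomial $f(U)$ of degree less than $k$ can be written as
\[
f=\varphi(Y)+\delta g+f^++R,
\]
where $\varphi$ is a polynomial, $g$ is regular and tangent, $f^+$ is a polynomial of degree less than $k$, and
\[
\|g_Z\|_2\le\Sob(f),\qquad\Sob(f^+)\le\Sob(f)/2,\qquad\|R\|_2\le C(1+M/\nu)2^{-k}\Sob(f).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
For degree at most two, $\Sob(f)\le C\|f\|_2$. Apply Lemma~\ref{lem:step} $k$ times, each time to the latest $f^+$. The last polynomial has $L^2$ norm at most $2^{-k}\Sob(f)$, and we absorb it into $R$. This gives $f=\varphi(Y)+\delta g+R$ with $g$ regular and tangent, and
\[
\|g_Z\|_2\le C\|f\|_2,\qquad\|R\|_2\le C(1+M/\nu)2^{-k}\|f\|_2.
\]
We have $\E[\Phi\varphi(Y)]=0$. For smooth compactly supported $\Psi(z,y)$, Gaussian integration by parts and tangency give $\E[\Psi\,\delta g]=\E[\nabla_z\Psi\cdot g_Z]$. Hence, in the coordinates $(z,y)$, we have $\delta g=-\rho^{-1}\operatorname{div}_z(\rho g_Z)$, where $\rho$ is the density of $(Z,Y)$. We may assume $\|\nabla_z\Phi\|_2<\infty$. Integrating by parts in $z$ for each $y$, with a cutoff tending to one, gives $\E[\Phi\,\delta g]=\E[\nabla_z\Phi\cdot g_Z]$. The Cauchy--Schwarz inequality completes the proof.
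\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{Step 1: normalization.} Let $P_0=\E\nabla_zF$ and $G(z)=F(z)-\E F-P_0z$. Applying (F1) and (F2) to $\nabla_zF$ gives $\|\nabla_zG\|_{\dia,q}\le C\sqrt q\,\varepsilon=Ck\varepsilon$. The map $G$ is orthogonal to linear functions, so $\Cov F=P_0P_0^\top+\Cov G$. By (F1), $\Cov G\preceq Ck^2\varepsilon^2I$, and thus $P_0P_0^\top\succeq I/4$ for small $c_0$.

Put $Q=(P_0P_0^\top+\nu^2I)^{-1/2}$. In operator norm, $\|Q\|\le2$ and $\|Q^{-1}\|\le M+\nu$. Then
\[
\widetilde Y:=Q(Y-\E F)=PU+QG(Z),\qquad P=Q[P_0,\nu I],\qquad PP^\top=I.
\]
We have $\nabla\widetilde Y=P+A$, where $A=Q[\nabla_zG,0]$ satisfies
\begin{equation}\label{eq:A}
\|A\|_{\dia,q}\le Ck\varepsilon,\qquad\|\nabla^lA\|_{\dia,q}\le2\varepsilon^l\quad(1\le l\le k+1).
\end{equation}

\emph{Step 2: weighted norms.} For regular tensor-valued $f$, $0\le r\le k+1$ and $2\le p\le4$, let
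\[
\Sob_{r,p}(f)=\sum_{l<r}4^l|\E\nabla^lf|+4^r\|\nabla^rf\|_p.
\]
This equals $\Sob(f)$ when $f$ is a polynomial of degree less than $r$. By (F1), $\|f\|_p\le|\E f|+4\|\nabla f\|_p$. Consequently $\Sob_{r,p}$ increases with $r$ and $p$, and
\begin{equation}\label{eq:equiv}
\max_{l\le r}4^l\|\nabla^lf\|_p\le\Sob_{r,p}(f)\le\sum_{l\le r}4^l\|\nabla^lf\|_p.
\end{equation}
Let $1/p=1/p'+1/q$ with $p'\le4$. The Leibniz rule, H\"older's inequality and \eqref{eq:A} give, for $l\le r$,
\[
4^l\|\nabla^l(Af)\|_p\le\Sob_{r,p'}(f)\sum_{i\le l}\frac{(4l)^i}{i!}\|\nabla^iA\|_{\dia,q}\le Ck\varepsilon\,\Sob_{r,p'}(f).
\]
The same holds for $A^\top$. Summing over $l$,
\begin{equation}\label{eq:mult}
\Sob_{r,p}(Af),\ \Sob_{r,p}(A^\top f)\le\beta\,\Sob_{r,p'}(f),\qquad\beta=Ck^2\varepsilon=Cc_0k^{-2}\le1/2.
\end{equation}
We shall start from $p'=4$ and multiply at most $k+1$ times. Since $1/4+(k+1)/q\le1/2$, the exponent stays at least two.

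Finally, $\|\delta g\|_2\le\|g\|_2+\|\nabla g\|_2$. Also $\nabla^l\delta g$ is the sum of $\delta\nabla^lg$ and $l$ rearrangements of $\nabla^{l-1}g$. With \eqref{eq:equiv}, these facts give
\begin{equation}\label{eq:div}
\Sob_{k,2}(\delta g)\le Ck^2\,\Sob_{k+1,2}(g).
\end{equation}

\emph{Step 3: the function of $Y$.} Let $\Theta$ be a symmetric tensor of order $j<k$ on $\R^d$, with values in a Euclidean space. Its Appell polynomial $\varphi_\Theta$ is the unique polynomial with
\[
\nabla^j\varphi_\Theta=j!\,\Theta,\qquad\E(\nabla^i\varphi_\Theta)(\widetilde Y)=0\quad(i<j).
\]
Define the Hermite polynomial $\psi_\Theta$ in the same way, with $PU$ in place of $\widetilde Y$. Then $\Sob(\psi_\Theta(PU))=4^jj!|\Theta|$. Put $D_\Theta=\varphi_\Theta(\widetilde Y)-\psi_\Theta(PU)$. We claim that
\begin{equation}\label{eq:appell}
\Sob_{r,p_j}(D_\Theta)\le\{(1+\beta)^j-1\}4^jj!|\Theta|,\qquad j<r\le k,\quad\frac1{p_j}=\frac14+\frac jq.
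\end{equation}
For $j=0$, we have $D_\Theta=0$. For $j\ge1$, let $\Theta'$ be $\Theta$ regarded as a tensor of order $j-1$ with one more value index. By uniqueness, $\nabla\varphi_\Theta=j\varphi_{\Theta'}$ and $\nabla\psi_\Theta=j\psi_{\Theta'}$. Hence
\[
\E D_\Theta=0,\qquad\nabla D_\Theta=j\big[P^\top D_{\Theta'}+A^\top\{\psi_{\Theta'}(PU)+D_{\Theta'}\}\big].
\]
Since $\Sob_{r,p}(D_\Theta)=4\Sob_{r-1,p}(\nabla D_\Theta)$, induction and \eqref{eq:mult} prove \eqref{eq:appell}.

Now $\E[f\mid PU]=\sum_{j<k}\psi_{\Theta_j}(PU)$, where $j!\,\Theta_j=P^{\otimes j}\E\nabla^jf$. Set $\varphi(Y)=\sum_{j<k}\varphi_{\Theta_j}(\widetilde Y)$. By \eqref{eq:appell},
\begin{equation}\label{eq:base}
\Sob_{k,2}\big(\E[f\mid PU]-\varphi(Y)\big)\le\{(1+\beta)^k-1\}\Sob(f).
\end{equation}

\emph{Step 4: the tangent field.} Let $\nabla_0$ be the gradient along $\ker P$, and let $\mathcal L_0=\delta\nabla_0$ be the corresponding number operator. The field
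\[
g_0=\nabla_0\mathcal L_0^{-1}\big(f-\E[f\mid PU]\big)
\]
is a polynomial with $Pg_0=0$ and $\delta g_0=f-\E[f\mid PU]$. The map $f\mapsto g_0$ sends the $l$th Wiener chaos to the $(l-1)$st without increasing the $L^2$ norm. Since $|\E\nabla^lf|$ is $\sqrt{l!}$ times the norm of the $l$th chaos component, $\Sob(g_0)\le\Sob(f)/4$.

Let $B=-P^\top A$ and $g_1=\sum_{i=0}^kB^ig_0$. As $PB=-A$, the sum telescopes to $(P+A)g_1=AB^kg_0$. Hence, with
\[
g_2=(0,\ \nu^{-1}Q^{-1}AB^kg_0),
\]
the field $g=g_1-g_2$ is tangent. By \eqref{eq:mult},
\[
\Sob_{k+1,2}(g_1-g_0)\le\beta\Sob(f),\qquad\|\delta g_2\|_2\le C(1+M/\nu)\beta^{k+1}\Sob(f).
\]
In particular, $\|g_Z\|_2\le\|g_1\|_2\le\Sob(f)$.

\emph{Step 5: the residual.} We have $f=\varphi(Y)+\delta g+\delta g_2+E$, where
\[
E=\E[f\mid PU]-\varphi(Y)-\delta(g_1-g_0).
\]
By \eqref{eq:div} and \eqref{eq:base},
\[
\Sob_{k,2}(E)\le\{(1+\beta)^k-1+Ck^2\beta\}\Sob(f)\le\Sob(f)/2,
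\]
once $c_0$ is small enough. Let $f^+$ be the $L^2$ projection of $E$ on polynomials of degree less than $k$. Then $\Sob(f^+)\le\Sob_{k,2}(E)$, and
\[
\|E-f^+\|_2\le\|\nabla^kE\|_2\le4^{-k}\Sob(f).
\]
Take $R=\delta g_2+E-f^+$.
\end{proof}

\section{Details of the bridge construction}\label{app:bridge}

\subsection{Proof of the bridge sampling guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Choose $C_1$ and then $C_2$ so that the bound in Lemma~\ref{lem:tv} is at most $\zeta/4$. Since $N\le d(1/h+1/\Delta)$, we can choose $C_3$ so that
\[
H'\ge\max\{H_0,\ N+d,\ 12\Gamma,\ \nu,\ 1/\nu,\ 2/\zeta\}.
\]
Then $k=\lceil40\log H'\rceil\le C\log H$, and \eqref{eq:horizon} allows us to apply Lemma~\ref{lem:euler} and Theorem~\ref{thm:cond}. One evaluation of $F$ costs $O(Nd)$, so the work is at most $H^C$.

Let $Y'$ be the last state of $\bar{\mathbf X}+r\Xi$. Then $2Y'/\sqrt T$ has the form $F(Z)+\nu V$. Replacing the input $X_T$ by $Y'$ changes the joint law of output and input by at most $\zeta/4$. By Theorem~\ref{thm:cond}, the new joint law is within $\zeta/2$ of the law of $\bar{\mathbf X}+r\Xi$. That law is within $\zeta/4$ of the law of $\mathbf X$.
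\end{proof}

\subsection{Derivatives of the Euler map}

\begin{proof}[Proof of Lemma~\ref{lem:euler}]
Put $\kappa=k+2$, $p=\kappa k^2$ and $\gamma=\Gamma\kappa^2$. For $l\le\kappa$, the $l$th spatial derivatives of $b$ and $\sigma$ have $\dia$-norm at most $\gamma^l$. Write $b_j=b(u_j,\bar X_j)$ and $\sigma_j=\sigma(u_j,\bar X_j)$, and let $\nabla$ act on $Z$. All derivatives of $\bar X_j$ grow at most polynomially, so the following numbers are finite for $1\le l\le\kappa$:
\[
\alpha_l=\max_j\|\nabla^l\bar X_j\|_{\dia,p/l},\qquad s_l=\sum_{\mathcal P}\gamma^{|\mathcal P|}\prod_{B\in\mathcal P}\alpha_{|B|},\qquad s_0=\Gamma.
\]
The sum runs over the set partitions $\mathcal P$ of $\{1,\ldots,l\}$. By Fa\`a di Bruno's formula, Lemma~\ref{lem:contract} and H\"older's inequality, both $\|\nabla^lb_j\|_{\dia,p/l}$ and $\|\nabla^l\sigma_j\|_{\dia,p/l}$ are at most $s_l$.

Differentiating the scheme gives
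\[
\nabla^l\bar X_n=\sum_{j<n}h_j\nabla^lb_j+\sum_{j<n}\sqrt{h_j}\,(\nabla^l\sigma_j)\cdot Z_j+\sum_{i=1}^lR_i,
\]
where $R_i$ collects the terms in which the $i$th derivative falls on a factor $Z_j$. The tensor $R_i$ stacks the blocks $\sqrt{h_j}\,\nabla^{l-1}\sigma_j$ along a single index. Therefore $\|R_i\|_\dia^2\le\sum_jh_j\|\nabla^{l-1}\sigma_j\|_\dia^2$. Using Lemma~\ref{lem:mart} for the middle sum, we get
\[
\alpha_l\le Cp\sqrt T\,s_l+l\sqrt T\,s_{l-1}.
\]
Let $\alpha(x)=\sum_{l=1}^\kappa\alpha_lx^l/l!$ for $x\ge0$. The exponential formula gives $\sum_{l=1}^\kappa s_lx^l/l!\le e^{\gamma\alpha(x)}-1$, and so
\[
\alpha(x)\le Cp\sqrt T\,(e^{\gamma\alpha(x)}-1)+\sqrt T\,x\,(\Gamma+e^{\gamma\alpha(x)}-1).
\]
The hypothesis on $T$ ensures that $4Cp\gamma\sqrt T\le1$. Thus $\gamma\alpha(x)\le1$ implies $\alpha(x)\le6\Gamma\sqrt T\,x$. By continuity from $x=0$, this bound holds up to $x=(12\Gamma\gamma\sqrt T)^{-1}$. Since $l!\le\kappa^{l-1}$,
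\[
\alpha_l\le6\Gamma\sqrt T\,(12\Gamma^2\kappa^3\sqrt T)^{l-1}.
\]
As $p/l\ge k^2$, we obtain $\|\nabla F\|_{\dia,k^2}\le12\Gamma$ and, for $2\le l\le\kappa$,
\[
\|\nabla^lF\|_{\dia,k^2}\le(144\Gamma^3\kappa^3\sqrt T)^{l-1}\le\varepsilon^{l-1}.
\]

For a unit vector $\theta$, the martingale $\sum_j\sqrt{h_j}\,\theta\cdot\sigma_jZ_j$ has variance at least $T$. By (F1), the drift sum $\sum_jh_j\theta\cdot b_j$ has standard deviation at most $CT\Gamma\alpha_1\le\sqrt T/2$. Hence $\theta\cdot F$ has variance at least one.
\end{proof}

\subsection{Discretization in total variation}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
Let $\mathsf K$ denote bounds of the form $(\Gamma d/\Delta)^C$. Note that $m+1\le1/\Delta$, and that $b$ and $\sigma$ are $\Gamma$-Lipschitz in the Euclidean norm. Since $\Gamma^2T\le1$, It\^o's isometry and Gronwall's inequality give the usual estimates
\[
\|X_t\|_2\le\mathsf K,\qquad\|X_t-X_s\|_2\le\mathsf K|t-s|^{1/2},\qquad\|\mathbf X-\bar{\mathbf X}\|_2\le\mathsf K\sqrt h.
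\]
Two Gaussian laws with covariance $r^2I$ and means $u,v$ are at distance at most $|u-v|/r$. Hence $\TV(\mathbf X+r\Xi,\bar{\mathbf X}+r\Xi)\le\mathsf K\sqrt h/r$. It remains to prove that $\TV(\mathbf X,\mathbf X+r\Xi)\le\mathsf K\sqrt r$. We may assume $\tau:=r^{3/2}\le\Delta/2$, since the claim is otherwise trivial.

Consider the windows $[t_i-\tau,t_i+\tau]\cap[0,T]$ for $1\le i\le m+1$. Let $X^\tau$ solve the original equation outside them. Inside the $i$th window, give it drift zero and diffusion coefficient $\sigma(t_i-\tau,X^\tau_{t_i-\tau})$. The windows have total length at most $2\tau/\Delta$, and $\sigma(t,X_t)$ varies by at most $\mathsf K\sqrt\tau$ in $L^2$ within each. Gronwall's inequality therefore gives $\|\mathbf X-\mathbf X^\tau\|_2\le\mathsf K\tau$.

Condition on the increments of $W$ outside the windows and on its total increments over the first $m$ windows. These determine $X^\tau$ at the left end of every window. Conditionally, $\mathbf X^\tau$ is Gaussian with covariance at least $(\tau/2)I$. Comparing two Gaussian covariances gives $\TV(\mathbf X^\tau+r\Xi,\mathbf X^\tau+r\Xi/2)\le\mathsf Kr^2/\tau$. It follows that
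\[
\TV(\mathbf X+r\Xi,\mathbf X+r\Xi/2)\le\mathsf K(\tau/r+r^2/\tau)\le\mathsf K\sqrt r.
\]
Sum this bound over $r,r/2,r/4,\ldots$. The laws converge in total variation, and their limit is the weak limit, which is the law of $\mathbf X$.
\end{proof}

\subsection{Evaluation of the density}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\eta=\zeta/10$. We use twice the following consequence of Markov's inequality. If densities $f,g$ satisfy $\TV(f,g)\le\eta^2$, then $|g/f-1|\le\eta$ outside a set of $f$-probability $2\eta$.

Choose $r$ and $h$, inverse powers of $H$, so that the bound in Lemma~\ref{lem:tv} is at most $\eta^2$. After rescaling, it suffices to estimate the density of $Y=F(Z)+\nu V$ at the point $Y$. Form $Y_0,\ldots,Y_J$ as in Algorithm~\ref{alg:cond}, but with $a^2=1/(12d)$. Take $\nu_0$, polynomial in $H$, large enough that $C\sqrt dM/\nu_0\le\eta^2$ in \eqref{eq:init}. Then $J\le Cd\log H$. Let $q_j$ be the density of $Y_j$.

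For an independent $Z''\sim\calN(0,I_N)$, evaluate the $\calN(F(Z''),\nu_0^2I)$ density at $Y_0$. By \eqref{eq:init} and the fact above, the result is within a factor $1\pm\eta$ of $q_0(Y_0)$, except with probability $2\eta$. Next, with $w$ as in \eqref{eq:w},
\[
\frac{q_{j-1}(Y_{j-1})}{q_j(Y_j)}=(1+a^2)^{-d/2}\exp\Big\{-\frac{a^2|\xi_j|^2}{2(1+a^2)}\Big\}\int w\dd\pi_j.
\]
Integrating over $\xi_j$ gives $\E w^{\pm2}\le\E e^{3a^2|V|^2}\le C$, and Jensen's inequality gives $\E\bar w^{-1}\le C$. Outside an event of probability $\eta$, therefore, $\bar w^{-2}\int w^2\dd\pi_j\le(CJ/\eta)^3$ for every $j$. By Chebyshev's inequality, averages of $w$ over $n_1=\lceil H^C\rceil$ independent draws from each $\pi_j$ have relative error at most $\eta/J$ at all levels, except with probability $\eta$.

Replace each draw by a fresh run of Algorithm~\ref{alg:cond} on $Y_j$, with a parameter $H'$ that is polynomial in $H$, at least $Jn_1/\eta$, and large enough for Theorem~\ref{thm:cond}. Lemma~\ref{lem:euler} applies because $\log H'\le C\log H$. The replacement changes probabilities by at most $\eta$. Multiplying the estimates gives logarithmic error at most $6\eta$, except with total probability $8\eta$.
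\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$, equals one on $[2,\infty)$, and satisfies $|\chi^{(l)}|\le C^l(l!)^2$. A normalized primitive of $\exp\{-1/((x-1)(2-x))\}$ on $(1,2)$ has these properties. We allow a query to return the whole vector $b(t,z)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\rho=|y|$ and $u=y/\rho$, and let $z^\perp$ be the projection of $z$ on $u^\perp$. We choose small absolute constants $\eta$ and then $c_1\le\eta/2$ below. Put $R=c_1\rho T$ and $\lambda=R^2/T$. Then $R\le\sqrt d$, and $R$ and $\lambda$ are as large as we wish if the constant in the hypothesis is large. Let $\omega$ be the tent function of height one on the window $|t-T/2|\le\eta T$. For a unit vector $e\perp u$, define
\[
b_e(t,z)=R\,\omega(t)\,\chi(e\cdot z/R)\Big\{1-\chi\Big(\frac{|z^\perp|^2}{100d}\Big)\Big\}u.
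\]

\emph{Admissibility.} For $l\ge1$, the $l$th derivative of $\chi(e\cdot z/R)$ has Euclidean norm at most $C^l(l!)^2/R$. Where the factor in braces is not locally constant, the first two derivatives of $|z^\perp|^2/(100d)$ have Euclidean norm at most $d^{-1/2}$, and the higher ones vanish. By Fa\`a di Bruno's formula, the $l$th derivative of that factor has norm at most
\[
d^{-1/2}\sum_{j\le l/2}\frac{l!}{j!(l-2j)!}\,C^{l-j}\{(l-j)!\}^2\le d^{-1/2}C^l(l!)^2,
\]
with a larger $C$ on the right. Since $R\le\sqrt d$, the Leibniz rule gives $\|\nabla^lb_e\|_\dia\le C^l(l!)^2$. The Lipschitz constant in time is at most $R/(\eta T)\le\sqrt d$. Thus Assumption~\ref{ass} holds.

\emph{The bridge.} Under $b_e$, we have $X^\perp=W^\perp$ and $u\cdot X_T=u\cdot W_T+\mathcal I$, where
\[
\mathcal I=\int_0^Tu\cdot b_e(t,W_t^\perp)\dd t\in[0,\mathcal I_*],\qquad\mathcal I_*=R\eta T\le\rho.
\]
Given $X_T=y$, the process $X^\perp$ is therefore a Brownian bridge $B$ from $0$ to $0$, reweighted by $w=\exp\{(2\rho\mathcal I-\mathcal I^2)/(2T)\}$. This weight increases from $1$ at $\mathcal I=0$ to $w_*\ge\exp\{\eta\lambda/(2c_1)\}$ at $\mathcal I=\mathcal I_*$.

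Let $\mathcal O$ be the event that $|e\cdot(B_t-B_{T/2})|\ge R/2$ somewhere in the window. Gaussian estimates give
\[
\Pp(\mathcal O)\le Ce^{-c\lambda/\eta},\qquad\Pp(3R\le e\cdot B_{T/2}\le4R)\ge e^{-33\lambda}.
\]
Independently, the other coordinates of $B$ have squared norm at most $50d$ at all times, with probability at least $1/2$. If the last two events occur and $\mathcal O$ does not, then $\mathcal I=\mathcal I_*$. For small $\eta$, we get $\E w\ge w_*e^{-33\lambda}/4$. On the other hand, if $e\cdot B_{T/2}\le R/2$ and $\mathcal O$ fails, then $\mathcal I=0$. Hence, under $b_e$,
\[
\Pi^y\{z:e\cdot z\le R/2\}\le4e^{33\lambda}\big(w_*^{-1}+Ce^{-c\lambda/\eta}\big)\le1/10,
\]
provided that $\eta$ and then $c_1$ are small enough. Under $b=0$, the same set has probability at least $1-e^{-\lambda/2}\ge9/10$.

\emph{Queries.} The output laws of $A$ under $0$ and $b_e$ are thus at distance at least $3/5$. The two executions agree until a query is made where $b_e\ne0$. So the execution on $b=0$ makes such a query with probability at least $3/5$, for every $e$. This execution does not depend on $e$. A point where $b_e\ne0$ satisfies $|z^\perp|\le15\sqrt d$ and $e\cdot z\ge R$. For $e$ uniform on the unit sphere of $u^\perp$, a fixed point does so with probability at most $\exp\{-(d-1)R^2/(450d)\}\le e^{-R^2/900}$. The expected number of queries is therefore at least $(3/5)e^{R^2/900}$.
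\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Write $d=2n$, $z=(x,v)\in\R^n\times\R^n$ and $\tau=6\log d$, so that $T=3\tau+4$ and $t_1=\tau+1$. Let $\omega_1,\omega_2,\omega_3$ be the trapezoids of height one and slopes $\pm1$ supported on $[0,t_1]$, $[t_1,t_1+2]$ and $[t_1+2,T]$. Their integrals are $\tau$, $1$ and $2\tau$. For $f:\{\pm1\}^n\to\{\pm1\}^n$, define
\[
b_f(t,z)=\Big(\{\omega_1(t)-\omega_3(t)\}x,\ \ d\,\omega_2(t)\sum_{s\in\{\pm1\}^n}f(s)\prod_{i=1}^n\chi(s_ix_i/d^3)\Big).
\]
The terms of the sum have disjoint supports, so a query reveals at most one value of $f$. The $l$th derivative of the second block has Euclidean norm at most $d\,n^{(l+1)/2}d^{-3l}C^l(l!)^2\le C^l(l!)^2$. The Lipschitz constant in time at $z$ is at most $2|x|$. Thus Assumption~\ref{ass} holds.

Choose $f$ uniformly at random and write $X=(x_t,v_t)$. The coordinates of $x_{t_1}$ are independent centered Gaussian variables, independent of $f$, with variance between $e^{2\tau-1}$ and $(\tau+1)e^{2\tau}$. In particular, $s=\operatorname{sign}(x_{t_1})$ is uniform. With probability $1-o(1)$, every coordinate of $x_t$ keeps its sign and has modulus at least $2d^3$ throughout $[t_1,t_1+2]$. On this event $v_T=d\,f(s)+G_2$, where $G_2\sim\calN(0,TI)$ is the terminal value of the second block of $W$.

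Also $x_T=e^{-2\tau}x_{t_1}+G_1$, where $G_1$ is an independent centered Gaussian vector with a known covariance at least $cI$, and $\E|e^{-2\tau}x_{t_1}|=o(1)$. Consequently, jointly with $(f,s)$, the endpoint $X_T$ is within $o(1)$ in total variation of
\[
Y'=(G_1,\ d\,f(s)+G_2),
\]
which can be generated from $f(s)$ alone. Moreover, $f(\operatorname{sign}x_{t_1})=\operatorname{sign}v_T$ with probability $1-o(1)$.

Suppose that $A$ makes at most $Q$ queries in expectation for every $f$, and stop it after $10Q$ queries. Since $\Err(A)\le1/10$, its output $(\widehat x,\widehat v)$ satisfies $f(\operatorname{sign}\widehat x)=\operatorname{sign}v_T$ with probability at least $4/5-o(1)$. Running it on $Y'$ therefore finds a preimage of $f(s)$ with probability at least $4/5-o(1)$.

Count the output as one more query, and let $f'$ be $f$ with its value at $s$ resampled. Then $f'$, $f(s)$ and $s$ are independent. The executions with oracles $f$ and $f'$ agree until $s$ is queried. The execution with $f'$ queries $s$, or a point where $f'$ equals $f(s)$, with probability at most $2(10Q+1)2^{-n}$. Hence $Q\ge c2^n$.
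\end{proof}

\end{document}
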